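# Equivariantly slice does not imply equivariantly ribbon in $S^2\times D^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a smooth free involution of $S^2\times D^2$, with an invariant handle decomposition of index at most 2, and an invariant link in the boundary which is equivariantly slice but not equivariantly ribbon. The quotient is a slice knot which is not ribbon in a non-orientable rational homology ball. The obstruction combines $\mathrm{Pin}^+$ bordism with the Casson–Seiberg–Witten invariant.

## 1. Introduction

A symmetric knot is usually shown to be equivariantly slice by drawing symmetric band moves. Whether this is always possible is the equivariant form of Fox's slice-ribbon problem. The problem makes sense in any *2-handlebody* $W$, that is, a compact connected smooth 4-manifold built from handles of index at most 2. A link in $\partial W$ is *slice* if it bounds disjoint smooth disks in $W$. It is *handle-ribbon* if the disks can be chosen so that their exterior is again a 2-handlebody. Disks without local maxima have this property, so ribbon implies handle-ribbon. Given a free involution, we call an invariant link *equivariantly* slice or handle-ribbon when its image in the quotient is. This paper shows that these two conditions differ.

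For example, the link $\{p,-p\}\times S^1\subset S^2\times S^1$ is invariant under $(x,z)\mapsto(-x,-z)$. If this involution is extended linearly over $S^2\times D^2$, the product disks show that the link is equivariantly handle-ribbon. We will see that with a different extension the link is still equivariantly slice, but every equivariant pair of slice disks has a 3-handle in its exterior.

Equivariant slice surfaces were studied by Boyle and Issa for periodic and strongly invertible knots [BI1], where non-linear extensions of the symmetry are allowed, and for orientation-reversing symmetries in [BI2]. Gabbard [Ga] considers other symmetric 4-manifolds. Several conditions have been proved for ribbon disks specifically: by Casson and Gordon using characters of composite order [CG], by Eisermann using the Jones polynomial [Ei], and by Davis and Naik for periodic knots [DN]. No slice knot or link is known to violate them. The figure eight knot bounds a disk in a rational homology ball [Ka] which cannot be ribbon, but that ball already needs a 3-handle, for homological reasons.

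Our main result has no such homological explanation.

**Theorem 1.** *There is a non-orientable 2-handlebody $W$ with $\pi_1(W)=\mathbb Z/2$ and the rational homology of a point, and a knot $K\subset\partial W$ which is slice in $W$ but not handle-ribbon in $W$.*

**Corollary 2.** *There is a smooth free involution of $S^2\times D^2$ whose quotient is a 2-handlebody, and an invariant link isotopic to $\{p,-p\}\times S^1$ which is equivariantly slice but not equivariantly handle-ribbon.*

As for knots in $S^3$, the exterior of a slice disk for $K$ has Euler characteristic zero. Moreover, $K$ bounds a locally flat disk whose exterior is a single 0-handle and 1-handle (Remark 6.1). The failure is therefore a smooth phenomenon, and no homotopy-ribbon obstruction detects it.

The manifold $W$ is the exterior of a circle in the fake $\mathbb{RP}^4$ of Cappell and Shaneson [CS]. If we allow framed links, we obtain examples in standard manifolds as well. Let $E$ be a tubular neighborhood of $\mathbb{RP}^2$ in $\mathbb{RP}^4$, and let $B$ be its exterior. Then $B$ is the non-orientable 3-ball bundle over the circle. Write $S=\partial E=\partial B$.

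**Theorem 3.** *For all large $n$, some framed link in $S$ bounds disjoint smooth disks in $E\,\#\,n(S^2\times S^2)$ inducing its framing, but bounds no such disks whose exterior is a 2-handlebody.*

Both theorems follow from the next obstruction.

**Theorem 4.** *Let $V$ be a 2-handlebody with $\partial V=S$ and $\chi(V)=0$. Then $V\cup_S B$ admits $\mathrm{Pin}^+$ structures and is $\mathrm{Pin}^+$ null-bordant.*

The ambient manifold determines this bordism class for a disk exterior, and in our examples the class is non-zero. To prove Theorem 4, we double the orientation cover of $V$. Without 3-handles the double has positive scalar curvature, so its Casson–Seiberg–Witten invariant vanishes. The symmetry shows that the two halves contribute equally, so each contributes zero.

The proof draws on two earlier ideas. Doubling is used to study ribbon cobordisms in [Ze] and [DLVW]. Mrowka, Ruberman and Saveliev [MRS] observed that positive scalar curvature together with an orientation-reversing involution forces the Rokhlin invariant to vanish. Here only the double is known to have positive scalar curvature.

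We do not settle the slice-ribbon problem in $B^4$, with or without symmetry. Remark 6.2 explains why the method does not apply there. We also leave the following open.

**Question 1.1.** Is there an example as in Corollary 2, with some other link, for the linear involution of $S^2\times D^2$?

### 1.1. Organization

Section 2 describes ribbon disks and the standard pieces of $\mathbb{RP}^4$. Section 3 relates $\mathrm{Pin}^+$ bordism to the Rokhlin invariant. Section 4 proves Theorem 4. Section 5 constructs $W$, and Section 6 proves Theorem 1, Corollary 2 and Theorem 3.

## 2. Ribbon disks and the standard $\mathbb{RP}^4$

This section fixes terminology and records an isotopy lemma. Manifolds are smooth unless stated otherwise.

**Definition 2.1.** A union $D$ of disjoint properly embedded disks in a 2-handlebody $W$ is *ribbon* if there is a Morse function $f$ on $W$ such that

1. $f$ is constant and maximal on $\partial W$,
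2. the critical points of $f$ have index at most 2 and miss $D$, and
3. $f|_D$ is Morse and has no interior local maxima.

A critical point of $f|_D$ of index $i$ contributes an $(i+1)$-handle to the exterior of $D$ [GS, Section 6.2]. Hence the exterior of ribbon disks is a 2-handlebody.

Taking the quotient of $S^4=(S^2\times D^2)\cup(D^3\times S^1)$ by the antipodal map gives
$$\mathbb{RP}^4=E\cup_S B,\qquad E=(S^2\times D^2)/\pm,\qquad B=(D^3\times S^1)/\pm .$$
Thus $E$ is a disk bundle over $\mathbb{RP}^2$, and $S$ is the non-orientable $S^2$-bundle over the circle. Removing a neighborhood of a fiber from $E$ leaves a disk bundle over a Möbius band. Its total space is non-orientable, so it is diffeomorphic to $B$. Therefore **$E$ is obtained from a copy of $B$ by attaching one 2-handle, whose cocore is a fiber of $E$.**

**Definition 2.2.** A *2-braid knot* in $S$ is a knot which is transverse to the sphere fibers and meets each of them twice.

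The boundary of a fiber of $E$ is an example.

**Lemma 2.3.** *Any two 2-braid knots in $S$ are isotopic.*

*Proof.* Let $\mathcal F$ be the space of ordered pairs of distinct points of $S^2$. Cut $S$ along a fiber and order the two strands. A 2-braid knot then becomes a path $z\colon[0,1]\to\mathcal F$ with $z(1)=\theta(z(0))$, where $\theta$ applies the monodromy and exchanges the two points. Since $\mathcal F\simeq S^2$ is simply connected, any two such paths are homotopic through such paths. This homotopy is an isotopy of knots. ∎

## 3. $\mathrm{Pin}^+$ bordism and the Rokhlin invariant

Here we recall the invariant which distinguishes the fake $\mathbb{RP}^4$ from the standard one. The material is essentially known (see [CS, FS, St, KT]), and we prove the two statements we need.

We use the following facts from Kirby and Taylor [KT].

- A manifold admits a $\mathrm{Pin}^+$ structure exactly when $w_2=0$. These structures form a torsor over $H^1(-;\mathbb Z/2)$. On an oriented manifold they are the spin structures.
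- We have $\Omega_4^{\mathrm{Pin}^+}\cong\mathbb Z/16$, with $\mathbb{RP}^4$ representing $\pm1$. Changing the structure by $w_1$ negates the bordism class.
- A closed spin 4-manifold of signature $\sigma$ represents $\sigma/2$.

**Definition 3.1.** Let $M$ be a closed connected non-orientable 4-manifold with $w_2(M)=0$ and $H^1(M;\mathbb Z/2)=\mathbb Z/2$. We write $\beta(M)\in\mathbb Z/16$ for its $\mathrm{Pin}^+$ bordism class, which is well defined up to sign.

For a 4-manifold $V$ with boundary identified with $S$, put $\widehat V=V\cup_S B$.

**Lemma 3.2.** *If $\widehat V$ and $\widehat Z$ are $\mathrm{Pin}^+$ manifolds, then $V\cup_S Z$ has a $\mathrm{Pin}^+$ structure with bordism class $[\widehat V]\pm[\widehat Z]$.*

*Proof.* Join $\widehat V\times I$ to $\widehat Z\times I$ by a copy of $B\times I$, attached along the two copies of $B\times\{1\}$. This gives a bordism from $\widehat V\sqcup\widehat Z$ to $V\cup_S Z$. The two $\mathrm{Pin}^+$ structures on $B$ differ by $w_1$. So after possibly changing the structure on $\widehat Z$ by $w_1$, the given structures extend over the bordism. ∎

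Let $X$ be an oriented integral homology $S^1\times S^3$. A *cross-section* is a connected hypersurface $Y$ dual to a generator of $H^1(X;\mathbb Z)$. Both spin structures on $X$ induce the same spin structure on $Y$. The *Rokhlin invariant* of $X$ is $\mu(X)=\sigma(Z)\in\mathbb Z/16$, where $Z$ is any spin 4-manifold with spin boundary $Y$. It does not depend on $Y$ or $Z$.

**Definition 3.3.** A *twisted homology $S^1\times S^3$* is a closed non-orientable 4-manifold $X$ with $H_1(X;\mathbb Z)=\mathbb Z$ whose orientation cover $\widetilde X$ is an integral homology $S^1\times S^3$.

Such an $X$ has $\chi(X)=0$ and mod 2 Betti numbers $b_1=b_3=1$. Hence $H^2(X;\mathbb Z/2)=0$, and $\beta(X)$ is defined.

**Proposition 3.4.** *If $X$ is a twisted homology $S^1\times S^3$, then $\beta(X)=\mu(\widetilde X)\in\{0,8\}$.*

*Proof.* Choose a connected two-sided hypersurface $Y\subset X$ dual to a generator of $H^1(X;\mathbb Z)$. Let $X_0$ be the complement of an open collar of $Y$. The generator reduces mod 2 to $w_1(X)$, so $X_0$ and $Y$ lift to $\widetilde X$, and a lift of $Y$ is a cross-section. Since $H_2(\widetilde X)=0$, the intersection form of $X_0$ vanishes.

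Orient $Y$. A $\mathrm{Pin}^+$ structure on $X$ pulls back to a spin structure on $\widetilde X$. It therefore induces on $Y$ the spin structure used to define $\mu(\widetilde X)$. Let $Z$ be a spin manifold bounding $Y$.

Attach $Z\times[-1,1]$ to $X\times I$ along a collar of $Y\times\{1\}$. This gives a $\mathrm{Pin}^+$ bordism from $X$ to the closed spin manifold $Z\cup X_0\cup Z$. Because $X$ is non-orientable, an orientation of $X_0$ induces the same orientation on both boundary copies of $Y$. By Novikov additivity, the closed manifold has signature $\pm2\sigma(Z)$. Rokhlin's theorem gives $8\mid\sigma(Z)$, and then $\beta(X)=\sigma(Z)$ in $\mathbb Z/16$. ∎

## 4. A Seiberg–Witten obstruction to removing 3-handles

In this section we prove Theorem 4. Every homology $S^1\times S^3$ here is integral and oriented, and comes with a generator of $H^1(-;\mathbb Z)$. We write $-X$ for $X$ with the opposite orientation and the *same* generator.

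Choose a cross-section $Y\subset X$ and a spin manifold $Z$ bounding it. Let $Z_+$ be the union of $Z$ with the half of the infinite cyclic cover of $X$ on the positive side of $Y$. For a regular pair $(g,\omega)$ of a metric and a perturbation, set
$$\lambda_{SW}(X)=\#\mathcal M(X,g,\omega)-\operatorname{ind}_{\mathbb C}D^+(Z_+,g,\omega)-\sigma(Z)/8.$$
Here $\mathcal M$ is the irreducible Seiberg–Witten moduli space, and the index is that of the Dirac operator on $L^2$ Sobolev spaces.

**Theorem 4.1** (Mrowka–Ruberman–Saveliev [MRS]). *The number $\lambda_{SW}(X)$ is independent of these choices, and $8\lambda_{SW}(X)\equiv\pm\mu(X)\pmod{16}$. If $g$ has positive scalar curvature, then $(g,0)$ is regular and $\mathcal M(X,g,0)$ is empty.*

Let $\gamma_i\subset X_i$, for $i=1,2$, be embedded circles on which the chosen generators evaluate to 1. A *fiber sum* along these circles is formed by removing tubular neighborhoods and gluing the boundary sphere bundles, matching the directions of the circles.

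**Theorem 4.2** (Ma [Ma, Theorem 1.2]). *If $X$ is such a fiber sum of $X_1$ and $X_2$, then $\lambda_{SW}(X)=\lambda_{SW}(X_1)+\lambda_{SW}(X_2)$.*

The Seiberg–Witten equations depend on the orientation, and $\lambda_{SW}(-X)$ need not equal $-\lambda_{SW}(X)$. We give two situations where it does. The first is the observation from [MRS] mentioned in the introduction.

**Lemma 4.3.** *If $X$ admits a metric of positive scalar curvature, then $\lambda_{SW}(-X)=-\lambda_{SW}(X)$.*

*Proof.* Use this metric, with $\omega=0$, for both orientations. Both moduli spaces are empty. Since the generator of $H^1$ is unchanged, we may use $-Z$ and $-Z_+$ for $-X$. Reversing the orientation negates the signature. It also replaces $D^+$ by its adjoint $D^-$, and so negates the index. ∎

**Proposition 4.4.** *Let $U$ be an oriented 2-handlebody with $\partial U=S^1\times S^2$ and $\chi(U)=0$, and let $X=U\cup(S^1\times D^3)$. Then $X$ is a homology $S^1\times S^3$ and $\lambda_{SW}(-X)=-\lambda_{SW}(X)$.*

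*Proof.* Upside down, $U$ is built from its boundary by handles of index at least 2. So $\mathbb Z=\pi_1(\partial U)\to\pi_1(U)$ is onto. Also $0=\chi(U)=1-b_1(U)+b_2(U)$, so $b_1(U)\geq1$ and this map is an isomorphism. It follows that $X$ and the double $DU=U\cup-U$ both have fundamental group $\mathbb Z$ and Euler characteristic zero. Hence both are homology $S^1\times S^3$'s.

The double is the boundary of $U\times I$, which has 5-dimensional handles of index at most 2. Thus $DU$ is obtained from copies of $S^4$ by surgeries of codimension at least 3. By Gromov and Lawson [GL], it admits a metric of positive scalar curvature.

Exchanging the two halves of $DU$ reverses the orientation and acts trivially on $H^1$. So $\lambda_{SW}(DU)=\lambda_{SW}(-DU)$, and Lemma 4.3 gives $\lambda_{SW}(DU)=0$.

Finally, $DU$ is a fiber sum of $X$ and $-X$ along the core of $S^1\times D^3$. By Theorem 4.2,
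$$\lambda_{SW}(X)+\lambda_{SW}(-X)=\lambda_{SW}(DU)=0. \qquad ∎$$

*Proof of Theorem 4.* As in the last proof, $\mathbb Z=\pi_1(S)\to\pi_1(V)$ is an isomorphism, so $\pi_1(\widehat V)=\mathbb Z$. The orientation cover $U$ of $V$ is a 2-handlebody with boundary $S^1\times S^2$ and $\chi(U)=0$. Proposition 4.4 therefore applies to the orientation cover $X$ of $\widehat V$. In particular, $\widehat V$ is a twisted homology $S^1\times S^3$.

The deck transformation reverses the orientation of $X$. It fixes the non-zero class pulled back from $H^1(\widehat V;\mathbb Z)$, so it acts trivially on $H^1(X;\mathbb Z)$. Hence
$$\lambda_{SW}(X)=\lambda_{SW}(-X)=-\lambda_{SW}(X),$$
and $\lambda_{SW}(X)=0$. Theorem 4.1 gives $\mu(X)=0$, and Proposition 3.4 gives $\beta(\widehat V)=0$. ∎

## 5. The Cappell–Shaneson manifold

We now show that the exterior of a circle in a fake $\mathbb{RP}^4$ is a 2-handlebody. Handle decompositions of this manifold and of its double cover were studied in [AR, Ak, AK]. We give a direct proof of the statement we need.

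Let $T=\mathbb R^3/\mathbb Z^3$, with standard basis $e_1,e_2,e_3$, and put $e_4=e_2-e_1$. Define $A$ by $Ae_i=e_{i+1}$ for $i=1,2,3$. Then
$$\det A=-1\qquad\text{and}\qquad A(A^2-I)=-I,$$
so $A-I$ and $A^2-I$ are invertible over $\mathbb Z$. Consequently the mapping torus
$$X_A=T\times[0,1]\,/\,(x,1)\sim(Ax,0)$$
is a twisted homology $S^1\times S^3$. Identify a tubular neighborhood of the circle $c=\{0\}\times[0,1]$ with $B$, as disk bundles, and let $X_A^\circ$ be its exterior. The Cappell–Shaneson manifold is
$$Q=X_A^\circ\cup_S E.$$

**Lemma 5.1** (see [CS, St]). *We have $\pi_1(Q)=\mathbb Z/2$, $\chi(Q)=1$, $w_2(Q)=0$ and $\beta(Q)=\pm9$.*

*Proof.* We have $\pi_1(X_A^\circ)=\mathbb Z^3\rtimes\langle c\rangle$. Gluing in $E$ kills $c^2$, and hence kills $(A^2-I)\mathbb Z^3=\mathbb Z^3$. Also $\chi(Q)=\chi(E)=1$.

A cross-section of $\widetilde X_A$ is $T$, with a spin structure invariant under $A^2$. The Lie group spin structure is invariant, and it is the only invariant one because $A^2-I$ is invertible mod 2. With this structure, $T$ bounds the exterior of a regular fiber in the rational elliptic surface, which is spin of signature $-8$ [Ki, Chapter V]. Thus $\beta(X_A)=8$ by Proposition 3.4. Lemma 3.2 now shows that $Q$ is $\mathrm{Pin}^+$ with class $8\pm1$. ∎

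**Lemma 5.2.** *There is a decomposition $X_A=(B\cup h^1\cup h^2)\cup V_2$, where $h^i$ is an $i$-handle, with the following properties.*

1. *$V_2$ is a 2-handlebody.*
2. *The attaching circle of $h^2$ passes over $h^1$ three times.*
3. *One of its three arcs in $S$ has both ends on the same foot of $h^1$. Closing this arc through that foot gives a knot isotopic to a 2-braid knot.*

*Proof.* Let $\ell_i\subset T$ be the circle through $0$ in direction $e_i$, and put $\Gamma=\ell_1\cup\ell_2\cup\ell_3$. Let $\Delta\subset T$ be the image of the triangle with vertices $0,e_2,e_4$. Its sides are $\ell_2,\ell_1,\ell_4$, and its interior is embedded and misses every $\ell_i$. Consider the complex
$$C=(\Gamma\times[0,1])\cup(\Delta\times\{0\})\subset X_A.$$

Write $R_i=\ell_i\times[0,1]$. This square has bottom edge $\ell_i\times\{0\}$ and top edge $\ell_{i+1}\times\{0\}$. The four pieces
$$R_2,\quad R_3,\quad \Delta,\quad R_1$$
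are glued in this order along $\ell_3$, $\ell_4$ and $\ell_1$, and so form a single 2-cell. Thus $C$ consists of the circle $c$, the edge $\ell_2\times\{0\}$, and one 2-cell passing over this edge three times. A regular neighborhood of $C$ has a corresponding decomposition $B\cup h^1\cup h^2$ satisfying (2).

Regard $S$ as the bundle of directions normal to $c$. The feet of $h^1$ lie at the directions $\pm e_2$ in level $0$. One arc of $C\cap S$ leaves the foot $+e_2$ and follows $R_2$ once around $c$, arriving at the direction $e_3$. It then follows $R_3$ once around $c$, arriving at $e_4$. It returns to $e_2$ along the corner of $\Delta$ at the vertex $0$. This last piece lies in one fiber and misses $e_3$, so tilting it slightly produces a 2-braid knot. This proves (3).

It remains to identify the exterior of $C$. The complex meets level $0$ in $C_0=\Gamma\cup\Delta$. This collapses onto $\Gamma$ through the free edge $\ell_4$, and onto $A\Gamma$ through the free edge $\ell_1$. So if $H$ is a regular neighborhood of $C_0$ in $T$, then $H$ and $A^{-1}H$ are both regular neighborhoods of $\Gamma$. Choose an ambient isotopy $\phi_s$ of $T$, fixing $\Gamma$, with $\phi_0=\mathrm{id}$ and $\phi_1(H)=A^{-1}H$.

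The sets $\phi_s(H)\times\{s\}$ form a sub-bundle $V_1\subset X_A$ which is a neighborhood of $C$. It collapses onto $C$: first collapse the open cylinder over $(0,1)$ onto $\Gamma\times(0,1)$, then collapse $H\times\{0\}$ onto $C_0$. Hence $V_1$ is a regular neighborhood of $C$.

The exterior $V_2$ of $V_1$ fibers over the circle. Its fiber $T\setminus\operatorname{int}H$ is a genus 3 handlebody, one side of the standard Heegaard splitting of $T$. So $V_2$ has one 0-handle, four 1-handles and three 2-handles, proving (1). ∎

**Proposition 5.3.** *The exterior $W$ of any orientation-reversing embedded circle in $Q$ is a 2-handlebody.*

*Proof.* Since $\pi_1(Q)=\mathbb Z/2$, all such circles are homotopic, and hence isotopic. It suffices to treat one of them. Replacing $B$ by $E$ in Lemma 5.2 gives
$$Q=(E\cup h^1\cup h^2)\cup V_2 .$$

Let $\alpha$ be the attaching circle of $h^2$, let $a$ be the arc in Lemma 5.2(3), and let $F$ be the foot containing its ends. Join these ends by an arc $b\subset\partial F$ which misses the third point of $\alpha\cap\partial F$. By Lemma 2.3, the knot $a\cup b$ is isotopic to the boundary of a fiber of $E$, and it inherits a framing from that fiber.

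Push $a\cup b$ off itself along this framing, away from $F$, to obtain a knot $\gamma$. The push-off sweeps out a thin annulus $R$ which meets $\alpha$ and the feet of $h^1$ only in $a\cup b$. By Section 2 we may write $E=B_0\cup h_0$, where $B_0\cong B$ and $h_0$ is a thin 2-handle with belt circle $\gamma$. By construction, $R$ and the cocore of $h_0$ induce the same framing on $\gamma$.

The handles $h^1$ and $h^2$ are attached away from $h_0$, so we may attach them to $B_0$ first. In $\partial B_0$, the annulus $R$ is capped off by a parallel copy of the cocore of $h_0$. The result is an embedded disk with boundary $a\cup b$, whose interior misses $\alpha$ and the feet of $h^1$.

Isotoping $a$ across this disk in $\partial(B_0\cup h^1)$ removes two of the three intersections of $\alpha$ with the belt sphere of $h^1$. Hence $h^1$ and $h^2$ cancel, and $B_1=B_0\cup h^1\cup h^2$ is diffeomorphic to $B$. So $B_1$ is a tubular neighborhood of an orientation-reversing circle. Its exterior is $V_2$ together with $h_0$ turned upside down, which is a 2-handle. ∎

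## 6. Slice disks which cannot be made ribbon

We now combine the obstruction of Section 4 with the manifold of Section 5.

*Proof of Theorem 1.* Let $P\subset E\subset Q$ be the zero section. Let $N$ be a tubular neighborhood in $Q$ of a projective line in $P$, and put $W=Q\setminus\operatorname{int}N$. By Proposition 5.3, $W$ is a 2-handlebody. It has $\pi_1(W)=\mathbb Z/2$ and $\chi(W)=1$, so it has the rational homology of a point.

The projective plane $P$ meets $N$ in a Möbius band and meets $W$ in a disk $D$. Let $K=\partial D$. Then $K$ is a 2-braid knot in $\partial W\cong S$, and it is slice.

Let $D'$ be any smooth disk in $W$ bounded by $K$, with exterior $V$. Adding the Möbius band to $D'$ gives a projective plane $P'\subset Q$, again with exterior $V$. Let $\nu$ be its normal bundle. Both $w_1(Q)|_{P'}$ and $w_1(P')$ are non-zero, so $\nu$ is orientable. Since $w_2(Q)=0$, the Whitney sum formula gives $w_2(\nu)=w_2(P')\neq0$.

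Orientable plane bundles over $\mathbb{RP}^2$ are classified by $H^2(\mathbb{RP}^2;\mathbb Z)=\mathbb Z/2$, and hence by $w_2$. The same computation applies to $P$, so a tubular neighborhood of $P'$ is diffeomorphic to $E$. Thus
$$Q=V\cup_S E\qquad\text{and}\qquad\chi(V)=0 .$$

Suppose that $V$ is a 2-handlebody. Then $\beta(\widehat V)=0$ by Theorem 4. Lemma 3.2 gives $\beta(Q)=\pm\beta(\mathbb{RP}^4)=\pm1$, contradicting Lemma 5.1. ∎

The exterior of $D$ is $X_A^\circ$. By Lemma 5.2 it is obtained from $V_2$ by attaching a 2-handle and a 3-handle. So the least number of 3-handles in a slice disk exterior for $K$ is exactly one.

*Proof of Corollary 2.* The double cover of $Q$ is the homotopy sphere studied by Akbulut and Kirby [AK], and Gompf [Go] proved that it is diffeomorphic to $S^4$. Hence the double cover of $W$ is the exterior of a circle in $S^4$, namely $S^2\times D^2$. Take the deck transformation and the preimage of $K$, and apply Theorem 1.

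To identify the link, recall that every diffeomorphism of $S^2\times S^1$ is isotopic to one which takes fibers to fibers [Gl]. So the preimage of $K$ is a closed pure 2-braid. As in Lemma 2.3, it is isotopic to $\{p,-p\}\times S^1$. ∎

The last proof adapts Kreck's construction of exotic manifolds by connected sum with $K3$ [Kr1]. We use his stable classification [Kr2, Theorem C] in the following case: two closed non-orientable 4-manifolds with $\pi_1=\mathbb Z/2$ and $w_2=0$ become diffeomorphic after adding copies of $S^2\times S^2$ if their $\mathrm{Pin}^+$ bordism classes agree up to sign.

*Proof of Theorem 3.* Let $M=K3\,\#\,m(S^2\times S^2)$. It represents $8$ in $\Omega_4^{\mathrm{Pin}^+}$, so $\beta(Q\#M)=\pm1$. For all large $m$ we therefore have
$$Q\,\#\,M\cong\mathbb{RP}^4\,\#\,n(S^2\times S^2),\qquad n=m+11 .$$
Removing a neighborhood of an orientation-reversing circle gives
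$$W\,\natural\,M^\circ\cong E\,\#\,n(S^2\times S^2),$$
where $M^\circ$ is $M$ minus an open ball.

The manifold $M^\circ$ can be built from one 0-handle and 2-handles [GS, Section 8.3]. Consider $D$ together with the cocores of these 2-handles, and let $L$ be their boundary, with the framing they induce. Attaching 2-handles to $B$ along $L$ gives $Z=E\,\natural\,M^\circ$. Thus $\partial Z=S$, and $\widehat Z=\mathbb{RP}^4\#M$ has $\beta(\widehat Z)=\pm9$.

Any disjoint disks bounded by $L$ and inducing its framing have an exterior $V$ with
$$\mathbb{RP}^4\,\#\,n(S^2\times S^2)=V\cup_S Z\qquad\text{and}\qquad\chi(V)=0 .$$
If $V$ were a 2-handlebody, Theorem 4 and Lemma 3.2 would give $\pm1=\pm9$ in $\mathbb Z/16$, which is false. ∎

**Remark 6.1.** The manifold $Q$ is homeomorphic to $\mathbb{RP}^4$ [HKT]. Homotopic locally flat circles in a 4-manifold are isotopic, and their normal bundles are unique [FQ]. We may therefore assume that the homeomorphism restricts to a bundle map $N\to B$. It then takes $W$ to $E$ and $K$ to a 2-braid knot. By Lemma 2.3, $K$ bounds a locally flat disk in $W$ whose exterior is homeomorphic to $B$.

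**Remark 6.2.** Our argument needs a non-orientable $\mathrm{Pin}^+$ quotient. For periodic and strongly invertible knots, the quotient of $B^4$ is orientable. For strongly negative amphichiral knots, the free part of the quotient contains a projective plane with trivial normal bundle, so it is not $\mathrm{Pin}^+$. It is $\mathrm{Pin}^-$, but $\Omega_4^{\mathrm{Pin}^-}=0$.

## References

- [AR] I. R. Aitchison and J. H. Rubinstein, *Fibered knots and involutions on homotopy spheres*, Contemp. Math. 35 (1984).
- [Ak] S. Akbulut, *A fake 4-manifold*, Contemp. Math. 35 (1984).
- [AK] S. Akbulut and R. Kirby, *A potential smooth counterexample in dimension 4 to the Poincaré conjecture, the Schoenflies conjecture, and the Andrews–Curtis conjecture*, Topology 24 (1985).
- [BI1] K. Boyle and A. Issa, *Equivariant 4-genera of strongly invertible and periodic knots*, arXiv:2101.05413.
- [BI2] K. Boyle and A. Issa, *Equivariantly slicing strongly negative amphichiral knots*, arXiv:2109.01198.
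- [CS] S. Cappell and J. Shaneson, *Some new four-manifolds*, Ann. of Math. 104 (1976).
- [CG] A. Casson and C. Gordon, *Cobordism of classical knots*, Progr. Math. 62 (1986).
- [DLVW] A. Daemi, T. Lidman, D. S. Vela-Vick and C.-M. M. Wong, *Ribbon homology cobordisms*, Adv. Math. 408 (2022).
- [DN] J. Davis and S. Naik, *Alexander polynomials of equivariant slice and ribbon knots in $S^3$*, Trans. Amer. Math. Soc. 358 (2006).
- [Ei] M. Eisermann, *The Jones polynomial of ribbon links*, Geom. Topol. 13 (2009).
- [FS] R. Fintushel and R. Stern, *An exotic free involution on $S^4$*, Ann. of Math. 113 (1981).
- [FQ] M. Freedman and F. Quinn, *Topology of 4-manifolds*, Princeton University Press, 1990.
- [Ga] M. Gabbard, *Equivariantly slice knots in symmetric 4-manifolds*, arXiv:2605.02006.
- [Gl] H. Gluck, *The embedding of two-spheres in the four-sphere*, Trans. Amer. Math. Soc. 104 (1962).
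- [Go] R. Gompf, *Killing the Akbulut–Kirby 4-sphere, with relevance to the Andrews–Curtis and Schoenflies problems*, Topology 30 (1991).
- [GS] R. Gompf and A. Stipsicz, *4-manifolds and Kirby calculus*, Amer. Math. Soc., 1999.
- [GL] M. Gromov and H. B. Lawson, *The classification of simply connected manifolds of positive scalar curvature*, Ann. of Math. 111 (1980).
- [HKT] I. Hambleton, M. Kreck and P. Teichner, *Nonorientable 4-manifolds with fundamental group of order 2*, Trans. Amer. Math. Soc. 344 (1994).
- [Ka] A. Kawauchi, *Rational-slice knots via strongly negative-amphicheiral knots*, Commun. Math. Res. 25 (2009).
- [Ki] R. Kirby, *The topology of 4-manifolds*, Lecture Notes in Math. 1374 (1989).
- [KT] R. Kirby and L. Taylor, *Pin structures on low-dimensional manifolds*, London Math. Soc. Lecture Note Ser. 151 (1990).
- [Kr1] M. Kreck, *Some closed 4-manifolds with exotic differentiable structure*, Lecture Notes in Math. 1051 (1984).
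- [Kr2] M. Kreck, *Surgery and duality*, Ann. of Math. 149 (1999).
- [Ma] L. Ma, *Fiber sum formulae for the Casson–Seiberg–Witten invariant of integral homology $S^1\times S^3$*, arXiv:1910.07683.
- [MRS] T. Mrowka, D. Ruberman and N. Saveliev, *Seiberg–Witten equations, end-periodic Dirac operators, and a lift of Rohlin's invariant*, J. Differential Geom. 88 (2011).
- [St] S. Stolz, *Exotic structures on 4-manifolds detected by spectral invariants*, Invent. Math. 94 (1988).
- [Ze] I. Zemke, *Knot Floer homology obstructs ribbon concordance*, Ann. of Math. 190 (2019).
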